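\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\op}{\operatorname}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\tr}{\op{tr}}
\newcommand{\End}{\op{End}}
\newcommand{\dist}{\op{dist}}
\newcommand{\psidos}{$\Psi$DOs}
\newcommand{\scal}[2]{\langle #1|#2\rangle}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
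\newcommand{\bint}{\Xint-}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}
\newtheorem*{questionC}{Question C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Connes' Trace Theorem and Weyl's Laws for Singular Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Connes' trace theorem from the Riemannian measure of a closed manifold to measures that satisfy a Frostman condition. We characterize the measures of this class for which all pseudodifferential operators of critical order are measurable, and we compute the noncommutative integral. It is the integral of the residue density divided by the local dimension of the measure, whenever that dimension exists. For reverse doubling measures and $L\log L$ potentials, we determine the eigenvalue sums up to a bounded error. This proves a conjecture of Rozenblum on Ahlfors regular measures of fractional dimension. Finally, for strongly separated self-similar measures, we show that the analogue of Birman--Solomyak's Weyl's law holds if and only if the scaling factors are non-lattice.
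\end{abstract}
\maketitle

\section{Introduction}
Let $(M^n,g)$ be a closed Riemannian manifold and $E$ a Hermitian vector bundle over $M$. Ponge~\cite[Theorem~2.17]{Po1} showed that Connes' integral on the weak trace class $\sL_{1,\infty}$ can be defined by
\begin{equation}\label{eq:bint}
 \bint T=\lim_{N\to\infty}\frac1{\log N}\sum_{j<N}\lambda_j(T),
\end{equation}
and that the measurable operators are those for which this limit exists. He also gave a short proof of Birman--Solomyak's Weyl's law for negative order pseudodifferential operators (\psidos), and deduced from it a strong form of Connes' trace theorem~\cite{Co} (see \cite[Theorems~6.1 and~6.4]{Po1}). For $A\in\Psi^{-n}(M,E)$ the trace formula reads
\begin{equation}\label{eq:CTT}
 \bint A=\frac1n\int_M\tr[c_A(x)]\,d\!\op{vol}(x),\qquad c_A(x):=(2\pi)^{-n}\int_{|\xi|_g=1}\sigma(A)(x,\xi)\,d\xi .
\end{equation}

These results now have versions for $L\log L$ potentials~\cite{Po2,Ro,SZ}, norm closures of \psidos~\cite{Po4}, operator-valued symbols~\cite{MXZ}, spectral triples~\cite{Po3} and weak Lorentz ideals~\cite{PT}. Here we replace the Riemannian measure by a finite Borel measure $\nu$, which may be singular. Let $k_A$ be the Schwartz kernel of $A$. We consider the operator
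\[
 A_\nu f(x)=\int_M k_A(x,y)f(y)\,d\nu(y),\qquad f\in L_2(\nu,E),
\]
so that $A_{\op{vol}}=A$. We also consider the Birman--Schwinger operators $Q(u\nu)P$ on $L_2(M,E)$, where $P,Q\in\Psi^{-n/2}(M,E)$ and $u$ is a section of $\End(E)$.

Rozenblum--Shargorodsky~\cite{RS} proved that $P^*(u\nu)P\in\sL_{1,\infty}$ when $\nu$ is Ahlfors regular and $u$ is a scalar $L\log L$ potential. They obtained a Weyl's law, and hence measurability, for measures on Lipschitz surfaces. Rozenblum~\cite{Ro} extended it to rectifiable sets. These arguments use tangent planes, so they are confined to integer dimensions. In~\cite[\S1.4]{Ro} Rozenblum conjectured a positive answer to the following question, and noted that no approach to it was available.

\begin{questionA}[Rozenblum]
Is $P^*(u\nu)P$ measurable when $\nu$ is an Ahlfors regular measure of fractional dimension?
\end{questionA}

We show that it is. If $\nu$ is Ahlfors regular of any dimension $d>0$ and $u$ is a matrix-valued $L\log L$ potential, then (Corollary~\ref{cor:Ahlfors})
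\begin{equation}\label{eq:intro-A}
 \sum_{j<N}\lambda_j\big(Q(u\nu)P\big)=\frac{\log N}{d}\int_M\tr[u\,c_{PQ}]\,d\nu+\op{O}(1).
\end{equation}
It follows that all normalized traces on $\sL_{1,\infty}$, continuous or not, agree on this operator. A Weyl's law gives only the remainder $\op{o}(\log N)$. Thus, \eqref{eq:intro-A} sharpens the integration formulas of~\cite{Po2,Ro,SZ} even for the Riemannian measure.

Ahlfors regularity is a restrictive hypothesis. For instance, it fails for most self-similar measures. This suggests a broader question.

\begin{questionB}
For which measures does Connes' trace theorem hold, and what replaces the factor $1/n$ in~\eqref{eq:CTT}?
\end{questionB}

We answer it for all measures with a Frostman bound $\nu(B(x,r))\le Cr^\alpha$, $\alpha>0$, and in fact for a somewhat larger class. Let $e^{-\ell_t(x)}$ be the radius at which the ball centered at $x$ reaches mass $t$. The limit~\eqref{eq:bint} exists for all the operators $A_\nu$ \emph{if and only if} $\ell_t/|\log t|$ has a weak limit $\eta$ in $L_1(\nu)$ as $t\to0$. In that case (Theorem~\ref{thm:main})
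\begin{equation}\label{eq:intro-B}
 \bint A_\nu=\int_M\tr[c_A(x)]\,\eta(x)\,d\nu(x).
\end{equation}
If $\nu$ has a local dimension $d(x)$ almost everywhere, then $\eta(x)=1/d(x)$. For $\nu=\op{vol}$ we recover~\eqref{eq:CTT}. There are similar formulas for $Q(u\nu)P$ and, if $u$ or $\sigma(PP^*)$ is scalar, for the absolute value of $P^*(u\nu)P$. They give a semiclassical Weyl's law in logarithmic mean (Corollary~\ref{cor:SC}). The reciprocal of the dimension also appears in the Weyl's law of Berestycki--Wong~\cite{BW} for the random Liouville measure in the plane, which they proved by probabilistic methods.

In~\cite{Po1,Ro} trace formulas are derived from Weyl's laws. One may ask whether this is possible here as well.

\begin{questionC}
Does Birman--Solomyak's Weyl's law have an analogue for fractal measures?
\end{questionC}

We settle this for strongly separated self-similar measures, and not only in the critical order (Theorem~\ref{thm:Weyl}). In the non-lattice case there is a Weyl's law for every matrix-valued symbol, elliptic or not, that is invariant under the orthogonal parts of the similarities. In the lattice case the Weyl's law always fails for powers of the Laplacian. In particular, \eqref{eq:intro-A} and~\eqref{eq:intro-B} cannot be improved to Weyl's laws.

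Several cases of this dichotomy were known. For ordinary differential operators the non-lattice case is due to Solomyak--Verbitsky~\cite{SV} and Nazarov. The failure in the lattice case was conjectured by Nazarov, and was proved for $-d^2/dx^2$ by Vladimirov--Sheipak~\cite{VS} and Rastegaev (see the survey~\cite{NP}). In higher dimensions, Endo~\cite{En} recently obtained non-lattice Weyl's laws for Kre\u{\i}n--Feller operators, which correspond to the order $-2$. What we add is the treatment of arbitrary real orders and non-elliptic symbols, and the lattice case in all dimensions.

The plan of the paper is the following. Section~\ref{sec:sums} contains an abstract estimate for eigenvalue sums. In Section~\ref{sec:measures}, we introduce the measures and decompose the operators $A_\nu$. Questions~B, A and~C are answered in Sections~\ref{sec:trace}, \ref{sec:strong} and~\ref{sec:Weyl}, respectively.

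\section{Eigenvalue Sums and the NC Integral}\label{sec:sums}
In this section, we compare eigenvalue sums with ordinary traces. We then extend~\eqref{eq:bint} to an ideal that is larger than $\sL_{1,\infty}$.

\subsection{Notation}
For a compact operator $T$, let $(\mu_j(T))_{j\ge0}$ be its singular values. Let $(\lambda_j(T))_{j\geq 0}$ be its eigenvalues, counted with algebraic multiplicity and ordered by non-increasing modulus. For $t>0$ we set
\begin{gather*}
 \|T\|_{(N)}=\sum_{j<N}\mu_j(T),\qquad \Tr_t(T)=\sum_{|\lambda_j(T)|>t}\lambda_j(T),\\
 \cN(t;T)=\#\{j;\ \mu_j(T)>t\},\qquad \cN_{\rm ev}(t;T)=\#\{j;\ |\lambda_j(T)|>t\}.
\end{gather*}
If $T=T^*$, then $T_\pm=\frac12(|T|\pm T)$, $\lambda_j^\pm(T)=\mu_j(T_\pm)$ and $\cN^\pm(t;T)=\cN(t;T_\pm)$. The ideals $\sL_{q,\infty}$ and $(\sL_{q,\infty})_0$ are defined by $\mu_j=\op{O}(j^{-1/q})$ and $\mu_j=\op{o}(j^{-1/q})$. The inequalities of Weyl, Horn and Ky Fan, and the properties of determinants that we use, can be found in~\cite{Si}.

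For a trace-class operator $F$ we put
\[
 \Phi_t(F)=t\sum_{j\ge0}\log\big(1+t^{-1}\mu_j(F)\big)\le\|F\|_1 .
\]
Rotfel'd's inequality~\cite{Rot} states that $\Phi_t(F+F')\le\Phi_t(F)+\Phi_t(F')$.

\subsection{A trace estimate}
The use of subharmonicity in the next proof is an idea of Kalton~\cite{Ka}. The role of the Hilbert--Schmidt part is modeled on the modulated operators of~\cite{KLPS}.

\begin{lemma}\label{lem:det}
There is an absolute constant $C$ such that, if $T=F+S$ with $F\in\sL_1$ and $S\in\sL_2$, then, for all $t>0$,
\[
 t\,\cN(t;T)+t\,\cN_{\rm ev}(t;T)+\big|\Tr_t(T)-\Tr F\big|\le C\big(\Phi_t(F)+t^{-1}\|S\|_2^2\big).
\]
\end{lemma}
\begin{proof}
The bound for the first term follows from $\cN(t;T)\le\cN(t/2;F)+\cN(t/2;S)$. For the other two, write $\lambda_j=\lambda_j(T)$ and consider the entire function
\[
 \mathcal D(z)=e^{-z\Tr F}{\det}_2(1-zT)=e^{-z\Tr F}\prod_j(1-z\lambda_j)e^{z\lambda_j}.
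\]
We claim that
\begin{equation}\label{eq:Hadamard}
 \log|\mathcal D(z)|\le H(|z|),\qquad H(r):=\tfrac12r^2\|S\|_2^2+\sum_j\log\big(1+2r\mu_j(F)\big).
\end{equation}
Both sides are continuous in $(F,S)\in\sL_1\times\sL_2$, so we may work in finite dimension. There $\mathcal D(z)=\det(1-zT)e^{z\Tr S}$. Choose an orthonormal basis $(e_j)$ with $\|Fe_j\|=\mu_j(F)$, and put $s_j=\Re(z\scal{Se_j}{e_j})$ and $b_j=\|zSe_j\|$. Then
\[
 \|e_j-zSe_j\|^2=1-2s_j+b_j^2\le e^{-2s_j+b_j^2},\qquad e^{s_j}\le e^{b_j}\le2e^{b_j^2/2}.
\]
Hence $\|(1-zT)e_j\|e^{s_j}\le(1+2|z|\mu_j(F))e^{b_j^2/2}$, and Hadamard's inequality gives~\eqref{eq:Hadamard}.

Since $\mathcal D(0)=1$, Jensen's formula gives $\cN_{\rm ev}(t;T)\le H(e/t)$. It also shows that $v(\phi)=\log|\mathcal D(t^{-1}e^{i\phi})|$ has non-negative mean. The mean of $|v|$ is therefore at most $2H(1/t)$. The coefficient of $e^{i\phi}$ in the Fourier series of $\log|1-we^{i\phi}|+\Re(we^{i\phi})$ is $0$ if $|w|\le1$, and is $\frac12(w-\bar w^{-1})$ if $|w|>1$. Consequently,
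\[
 \frac t\pi\int_0^{2\pi}v(\phi)e^{-i\phi}d\phi=\Tr_t(T)-\Tr F-\sum_{|\lambda_j|>t}t^2\,\bar\lambda_j^{-1}.
\]
Thus, $|\Tr_t(T)-\Tr F|\le5tH(e/t)$. Finally, $tH(e/t)\le 2e\Phi_t(F)+\frac12e^2t^{-1}\|S\|_2^2$.
\end{proof}

\subsection{The NC integral beyond the weak trace class}
We shall work in the ideal
\[
 \sJ=\big\{T;\ \|T\|_{(N)}=\op{O}(\log N)\ \text{and}\ N\mu_N(T)=\op{o}(\log N)\big\}.
\]
It lies between $\sL_{1,\infty}$ and the Dixmier--Macaev ideal. The second condition is equivalent to $t\cN(t;T)=\op{o}(|\log t|)$. As $N\mu_{2N}(T)\le\|T\|_{(2N)}-\|T\|_{(N)}$, the ideal $\sJ$ contains every $T$ for which $\|T\|_{(N)}/\log N$ converges.

\begin{proposition}\label{prop:J}
Let $T,T'\in\sJ$.
\begin{enumerate}
\item The limit~\eqref{eq:bint} exists if and only if $\lim_{t\to0}\Tr_t(T)/|\log t|$ exists, and the two limits are then equal.
\item $\sum_{j<N}\lambda_j(T+T')=\sum_{j<N}\lambda_j(T)+\sum_{j<N}\lambda_j(T')+\op{o}(\log N)$.
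\end{enumerate}
\end{proposition}
\begin{proof}
Split the Schmidt expansion of $T$ as $F+S$, where $F$ carries the singular values $>t$. Then
\[
 \Phi_t(F)+t^{-1}\|S\|_2^2\le t\cN(t;T)+t\int_t^\infty\cN(s;T)\frac{ds}s+\frac2t\int_0^ts\,\cN(s;T)\,ds=\op{o}(|\log t|).
\]
Split $T'$ in the same way. We apply Lemma~\ref{lem:det} to the two decompositions and to their sum. This shows that $t\cN_{\rm ev}(t;T)=\op{o}(|\log t|)$, and that $\Tr_t$ is additive on $\sJ$ up to $\op{o}(|\log t|)$. Next, note that
\begin{equation}\label{eq:convert}
 \cN_{\rm ev}(t;T)\le N\ \Longrightarrow\ \Big|\sum_{j<N}\lambda_j(T)-\Tr_t(T)\Big|\le Nt .
\end{equation}
Fix $\epsilon>0$, and let $t\to0$ and $N\to\infty$ subject to $\epsilon|\log t|\le Nt\le2\epsilon|\log t|$. Every small $t$ and every large $N$ occurs in such a pair, and $\log N\sim|\log t|$. For small $t$, \eqref{eq:convert} applies and gives an error of at most $2\epsilon|\log t|$. As $\epsilon$ is arbitrary, both assertions follow.
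\end{proof}

By part~(2), applying any extended limit to the sequence in~\eqref{eq:bint} gives a positive linear trace on $\sJ$. On positive operators this trace is given by Dixmier's formula. All these traces agree on $T$ exactly when the limit~\eqref{eq:bint} exists. We then call $T$ \emph{measurable} and denote the limit by $\bint T$. This extends the construction of~\cite[\S2]{Po1}.

\section{Pseudodifferential Operators and Singular Measures}\label{sec:measures}
In this section, we describe the measures and operators under study. We then construct the decomposition to which Lemma~\ref{lem:det} will be applied.

\subsection{Two classes of measures}
Let $\nu\neq0$ be a finite positive Borel measure on $M$. All balls are open. Given $\alpha>0$ and a non-negative $\Theta\in L_1(\nu)$, we consider the following conditions, required for $\nu$-a.e.\ $x$:
\begin{align}
 \nu(B(x,r))&\le e^{\Theta(x)}r^\alpha, &&0<r\le1,\tag{F}\\
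 \nu(B(x,r))&\le e^{\Theta(x)}(r/R)^\alpha\,\nu(B(x,R)), &&0<r\le R\le1.\tag{R}
\end{align}
We say that they hold \emph{uniformly} if $\Theta$ is bounded. They are then the usual Frostman and reverse doubling conditions. Condition~(R) implies~(F), and (F) excludes atoms. We set
\begin{gather*}
 \ell_t(x)=-\log\sup\{r\in(0,1];\ \nu(B(x,r))\le t\},\\
 \nu_k(x)=\nu(B(x,2^{-k})),\qquad \theta(x)=\lceil\Theta(x)/(\alpha\log2)\rceil .
\end{gather*}
For $k\ge0$ we have $\nu_k(x)\le t$ if and only if $k\log2\ge\ell_t(x)$. The following bounds are immediate from the definitions:
\begin{align}
 \text{under (F):}\quad&\nu_{\theta+j}\le2^{-\alpha j},&&0\le\ell_t\le\alpha^{-1}(\Theta+|\log t|);\label{eq:F}\\
 \text{under (R):}\quad&\nu_{k+\theta+j}\le2^{-\alpha j}\nu_k,&&0\le\ell_t-\ell_{at}\le\alpha^{-1}(\Theta+\log a).\label{eq:R}
\end{align}
Here $j,k\ge0$ and $a\geq 1$.

\begin{definition}
A measure satisfying (F) has \emph{reciprocal dimension} $\eta$ if $\ell_t/|\log t|\to\eta$ weakly in $L_1(\nu)$ as $t\to0^+$.
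\end{definition}

\begin{remark}\label{rmk:dim}
By~\eqref{eq:F} we have $0\le\eta\le1/\alpha$. Suppose that the local dimension $d(x)=\lim_{r\to0}\log\nu(B(x,r))/\log r$ exists $\nu$-a.e. Then $\ell_t(x)/|\log t|\to1/d(x)$ a.e. By dominated convergence, $\nu$ has reciprocal dimension $1/d(x)$.
\end{remark}

The non-uniform conditions allow us to absorb $L\log L$ densities into the measure. For $W\in L_1(\nu)$ with $W\ge1$, let
\[
 W^*(x)=\sup_{0<r\le1}\frac1{\nu(B(x,r))}\int_{B(x,r)}W\,d\nu .
\]
Besicovitch's covering theorem holds on $M$ (see~\cite[\S2.8]{Fed}), so $W\mapsto W^*$ is of weak type $(1,1)$ with respect to $\nu$. Together with the inequality $W\log(\sqrt{W^*}/W)\le\sqrt{W^*}$, this gives
\begin{equation}\label{eq:max}
 \int W\log W^*d\nu\le2\int W\log W\,d\nu+C_\nu\Big(\int W\,d\nu\Big)^{1/2}.
\end{equation}
The measure $\tilde\nu=W\nu$ satisfies $\nu(B)\le\tilde\nu(B)\le W^*(x)\nu(B)$ for $B=B(x,r)$, $r\leq 1$. Hence each of the inequalities (F) and (R) passes from $\nu$ to $\tilde\nu$, and we have
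\begin{equation}\label{eq:tilde}
 \tilde\Theta=\Theta+\log W^*,\qquad \ell_t(x)\le\tilde\ell_t(x)\le\ell_{t/W^*(x)}(x).
\end{equation}

\begin{lemma}\label{lem:density}
Assume that $W\geq 1$ and $\int W\log W\,d\nu<\infty$.
\begin{enumerate}
\item If $\nu$ satisfies \textup{(F)} uniformly, then $\tilde\nu$ satisfies \textup{(F)}. If moreover $\nu$ has reciprocal dimension $\eta$, then so does $\tilde\nu$.
\item If $\nu$ satisfies \textup{(R)} uniformly, then $\tilde\nu$ satisfies \textup{(R)}, and $\sup_t\int|\tilde\ell_t-\ell_t|\,d\tilde\nu<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:max} we have $\tilde\Theta\in L_1(\tilde\nu)$. Part~(2) then follows from~\eqref{eq:R} and~\eqref{eq:tilde}.

In part~(1) the functions $\ell_t/|\log t|$, $t<1/2$, are uniformly bounded. They therefore converge to $\eta$ against every function in $L_1(\nu)$, and so weakly in $L_1(\tilde\nu)$. For any $a\ge1$,
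\[
 \int|\tilde\ell_t-\ell_t|\,d\tilde\nu\le\int(\ell_{t/a}-\ell_t)\,d\tilde\nu+\int_{\{W^*>a\}}\tilde\ell_t\,d\tilde\nu\le\alpha^{-1}\tilde\nu\{W^*>a\}\,|\log t|+\op{o}(|\log t|).
\]
Letting $a\to\infty$ shows that the left-hand side is $\op{o}(|\log t|)$.
\end{proof}

\subsection{The operators}\label{subsec:operators}
All \psidos\ are classical, and their kernels are taken with respect to the Riemannian measure. Let $\Delta_E$ be the Laplacian of a Hermitian connection on $E$. Set $e_m(x,y)=\dist(x,y)^{m-n}$ for $0<m<n$, and $e_m(x,y)=1+|\log\dist(x,y)|$ for $m\ge n$. The kernels of a bounded family in H\"ormander's class $\Psi^{-m}_{1,0}$ are uniformly $\op{O}(e_m)$ (see~\cite[Ch.~VI]{St}). The next lemma is standard.

\begin{lemma}\label{lem:restrict}
Assume that $\nu$ has no atoms and that $e_m$ is the kernel of a bounded operator on $L_2(\nu)$. Then the restriction of smooth sections extends to a bounded map $\gamma:W_2^{m/2}(M,E)\to L_2(\nu,E)$, and $A_\nu=\gamma A\gamma^*$ for all $A\in\Psi^{-m}(M,E)$. Under \textup{(F)} the assumption holds for $m=n$.
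\end{lemma}
\begin{proof}
Let $J_\epsilon=e^{-\epsilon\Delta_E}$. The kernels of $J_\epsilon AJ_\epsilon$ are smooth and uniformly $\op{O}(e_m)$, and they tend to $k_A$ off the diagonal. By dominated convergence, $\scal{AJ_\epsilon(f\nu)}{J_\epsilon(f'\nu)}\to\scal{A_\nu f}{f'}$ for $f,f'\in L_2(\nu,E)$. The choice $A=(1+\Delta_E)^{-m/2}$ shows that $\gamma^*:f\mapsto f\nu$ is bounded with values in $W_2^{-m/2}$. The same limit then gives $A_\nu=\gamma A\gamma^*$.

Under (F) we have $e_n\in L_2(\nu\times\nu)$. Indeed, $e_n\lesssim1+\sum_{k\ge0}1_{\{\dist<2^{-k}\}}$. The terms with $k<\min(\theta(x),\theta(y))$ add up to at most $\sqrt{\theta(x)\theta(y)}$. The sum of the terms with $k\ge\theta(x)$ has norm in $L_2(d\nu(y))$ at most $\sum_{k\ge\theta(x)}\nu_k(x)^{1/2}\lesssim1$. The terms with $k\ge\theta(y)$ are symmetric.
\end{proof}

Put $G=\gamma(1+\Delta_E)^{-m/4}$. Then $A_\nu=GZG^*$, where $Z$ is bounded, and is compact if $A$ has order $<-m$. In particular,
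\begin{equation}\label{eq:factor}
 \mu_{3j}(A_\nu)\le\mu_j(Z)\,\mu_j(GG^*),\qquad GG^*=\big((1+\Delta_E)^{-m/2}\big)_\nu .
\end{equation}

Now assume (F) and take $m=n$. For $P,Q\in\Psi^{-n/2}(M,E)$ and a bounded measurable section $u$ of $\End(E)$, we define $Q(u\nu)P=Q\gamma^*u\gamma P$. This operator has the same non-zero eigenvalues, with the same algebraic multiplicities, as $u(PQ)_\nu$. Moreover, $\mu_{2j}(Q(u\nu)P)\lesssim\mu_j(GG^*)$.

In a statement that assumes (F) or (R), we call $u$ \emph{admissible} in either of two cases:
\begin{itemize}
\item $u$ is bounded;
\item the assumed condition holds uniformly, and $\int\|u\|\log(2+\|u\|)\,d\nu<\infty$.
\end{itemize}
In the second case we take $W=1+\|u\|$ and define $Q(u\nu)P$ by writing $u\nu=(u/W)\tilde\nu$, which is allowed by Lemma~\ref{lem:density}. In both cases $Q(u\nu)P$ is the operator of the form $\int\scal{uPf}{Q^*f'}\,d\nu$, as in~\cite{Ro,RS}.

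\subsection{The main decomposition}
We decompose $k_A$ dyadically and cut the series, at each point, near the scale where balls have mass $s$. Adapting the scale to the mass is a familiar device in the work of Birman and Solomyak (see, e.g.,~\cite{So}).

Fix $k_0\geq 0$ such that $2^{3-k_0}$ is less than the injectivity radius. Assume (F) or (R), and let $\theta$ be the corresponding function. For $s>0$ let $k_s(x)$ be the least $k\ge k_0$ such that $\nu_k(x)\le s$. Thus, $k_s\log2=\ell_s+\op{O}(1)$. For $k\geq k_0$ set $X_k=\{x;\ k<k_s(x)+\theta(x)\}$.

\begin{proposition}\label{prop:decomp}
Let $A\in\Psi^{-n}(M,E)$ and $s>0$. We can write $A_\nu=F+S$, with $F\in\sL_1$ and $S\in\sL_2$, in such a way that, for all $t>0$ and all bounded sections $u$ of $\End(E)$,
\begin{gather}
 \Big|\Tr(uF)-\int\tr[uc_A]\,\ell_s\,d\nu\Big|\lesssim\|u\|_\infty\int(1+\theta)\,d\nu,\label{eq:a}\\
 \|uF\|_1\lesssim\|u\|_{L_2(\nu)}\nu(M)^{1/2}+\sum_{k\ge k_0}\|u1_{X_k}\|_{L_2(\nu)}\,\nu(X_k)^{1/2},\label{eq:d}\\
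 \|S\|_2^2\lesssim\int\Big(\sum_{k\ge k_s(x)+\theta(x)}\nu_k(x)^{1/2}\Big)^2d\nu(x),\label{eq:b}\\
 \Phi_t(F)\lesssim\int\Big(1+\theta(x)+\sum_{k\geq 0;\ \nu_k(x)>s/D}\min\big\{1,\sqrt{t/\nu_k(x)}\big\}\Big)d\nu(x).\label{eq:c}
\end{gather}
The constant $D\ge1$ and the implied constants depend only on $(M,g,E,A)$.
\end{proposition}
\begin{proof}
\emph{Step 1: the kernel.} We use two standard facts (see~\cite[Appendix~A]{CM} and~\cite[Ch.~VI]{St}). First, $k_A=-c\log\dist+\op{O}(1)$, where $c(x,y)$ is any smooth kernel with $c(x,x)=c_A(x)$. Second, $\nabla^lk_A=\op{O}(\dist^{-l})$ for $l\ge1$.

Let $\chi\in C_c^\infty([0,1))$ be equal to $1$ near $0$, and set $\chi_k=\chi(2^k\dist)$. The kernel $b=k_A-(\log2)\,c\sum_{k\ge k_0}\chi_k$ satisfies $\nabla^lb=\op{O}(\dist^{-l})$ for all $l\ge0$. Off the diagonal we have
\[
 k_A=K_*+\sum_{k\ge k_0}K_k,\qquad K_*=(1-\chi_{k_0})b,\qquad K_k=(\chi_k-\chi_{k+1})b+(\log2)\,c\chi_k .
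\]
These kernels are smooth. The kernel $K_k$ is supported in $\{\dist<2^{-k}\}$, and
\[
 |\nabla^lK_k|\le C_l2^{kl},\qquad K_k(x,x)=(\log2)\,c_A(x).
\]
We use the same letters for the corresponding integral operators on $L_2(\nu,E)$.

\emph{Step 2: blocks.} For each $k\geq k_0$, partition $M$ into the Voronoi cells of a maximal $2^{-k-2}$-separated set. The cells have diameter $<2^{-k}$. Call two cells neighbors if their distance is $<2^{-k}$. Each cell has at most $D$ neighbors, itself included, where $D$ is independent of $k$.

Let $\Gamma,\Gamma'$ be neighbors, and let $a,a'$ be bounded sections of $\End(E)$ that vanish outside $\Gamma$ and $\Gamma'$, respectively. Put $y=\|a\|_{L_2(\nu)}\|a'\|_{L_2(\nu)}$. In normal coordinates dilated by $2^k$, the kernel $K_k$ has uniformly bounded derivatives of every order near $\Gamma\times\Gamma'$. Cut it off and expand it in a Fourier series. This writes $aK_ka'$ as a sum over $\beta\in\Z^{2n}$ of operators of rank $\le\op{rk}E$ and norm $\le C_l(1+|\beta|)^{-l}y$, for any $l$. Since $\log(1+x)\le\min(x,\sqrt x)$, we obtain
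\begin{equation}\label{eq:block}
 \|aK_ka'\|_1\lesssim y,\qquad\Phi_t(aK_ka')\lesssim\psi(y),\qquad\text{where }\psi(y):=\min\{y,\sqrt{ty}\}.
\end{equation}
The expansion also shows that the trace is the integral of the kernel over the diagonal. Summing over pairs of neighbors and using the Cauchy--Schwarz inequality, we get, for all bounded $a$ and $a'$,
\begin{equation}\label{eq:level}
 \|aK_ka'\|_1\lesssim\|a\|_{L_2(\nu)}\|a'\|_{L_2(\nu)} .
\end{equation}
The same argument gives this bound for $K_*$.

\emph{Step 3: definition of $F$.} Set
\[
 F=K_*+\sum_{k\ge k_0}1_{X_k}K_k1_{X_k},\qquad S=A_\nu-F.
\]
We have $\sum_k\nu(X_k)=\int(k_s+\theta-k_0)\,d\nu<\infty$. By~\eqref{eq:level} the series converges in $\sL_1$, and~\eqref{eq:d} holds. Moreover,
\[
 \Tr(uF)=\Tr(uK_*)+\log2\int\tr[uc_A](k_s+\theta-k_0)\,d\nu ,
\]
which gives~\eqref{eq:a}. The kernel of $S$ is dominated by a constant multiple of
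\[
 \sum_{k\ge k_0}\big(1_{\{x\notin X_k\}}+1_{\{y\notin X_k\}}\big)1_{\{\dist(x,y)<2^{-k}\}} .
\]
By symmetry and Minkowski's inequality in $y$, we get~\eqref{eq:b}.

\emph{Step 4: proof of~\eqref{eq:c}.} Write $X_k=Y_k\sqcup Z_k$, where $Y_k=\{\nu_k>s\}$ and $Z_k=\{k_s\le k<k_s+\theta\}$. By~\eqref{eq:level},
\[
 \|K_*\|_1+\sum_k\|1_{Z_k}K_k1_{Z_k}\|_1\lesssim\int(1+\theta)\,d\nu .
\]
By the subadditivity of $\Phi_t$, it remains to estimate $F_k=1_{Y_k}K_k1_{X_k}+1_{Z_k}K_k1_{Y_k}$ for each $k$.

Let $\Gamma^+$ be a neighbor of $\Gamma$ of largest measure. The map $\Gamma\mapsto\Gamma^+$ is at most $D$-to-one, and
\[
 \nu(\Gamma)\le\nu_k(x)\le D\nu(\Gamma^+)\qquad\text{for }x\in\Gamma.
\]
Every non-zero block of $F_k$ involves a cell $\Gamma$ that meets $Y_k$ and one of its neighbors. For this cell $\nu(\Gamma^+)>s/D$, and \eqref{eq:block} applies with $y\le\nu(\Gamma^+)$. Hence
\[
 \Phi_t(F_k)\lesssim\Sigma_k:=\sum_{\nu(\Gamma)>s/D}\psi(\nu(\Gamma)).
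\]
If $\nu(\Gamma^+)>4D^2\nu(\Gamma)$, then $\psi(\nu(\Gamma))\le(2D)^{-1}\psi(\nu(\Gamma^+))$. The cells with this property therefore contribute at most half of the finite sum $\Sigma_k$. On each remaining cell, $s/D<\nu_k\le4D^3\nu(\Gamma)$. As $\psi(y)=y\min\{1,\sqrt{t/y}\}$, we conclude that
\[
 \Sigma_k\lesssim\int_{\{\nu_k>s/D\}}\min\big\{1,\sqrt{t/\nu_k}\big\}\,d\nu .
\]
Summing over $k$ gives~\eqref{eq:c}.
\end{proof}

\section{Connes' Trace Theorem for Frostman Measures}\label{sec:trace}
In this section, we answer Question~B and give a semiclassical application.

\subsection{The trace theorem}
\begin{theorem}\label{thm:main}
Assume that $\nu$ satisfies \textup{(F)}. The limit $\lim(\log N)^{-1}\sum_{j<N}\lambda_j(A_\nu)$ exists for every $A\in\Psi^{-n}(M,E)$ if and only if $\nu$ has a reciprocal dimension $\eta$. In this case, we have the following.
\begin{enumerate}
\item Every $A_\nu$ is a measurable operator in $\sJ$, and $\bint A_\nu=\int\tr[c_A]\,\eta\,d\nu$.
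\item If $P,Q\in\Psi^{-n/2}(M,E)$ and $u$ is admissible, then $T=Q(u\nu)P$ is a measurable operator in $\sJ$, and
\[
 \bint T=\int_M\tr[u\,c_{PQ}]\,\eta\,d\nu .
\]
\item Suppose in addition that $Q=P^*$, and that $u$ or $\sigma(PP^*)$ is scalar. Then $|T|$ is measurable, and so are $T_\pm$ if $u=u^*$. Their integrals are
\[
 \bint|T|=\int_M\tr\big[|u|\,c_{PP^*}\big]\eta\,d\nu,\qquad\bint T_\pm=\int_M\tr\big[u_\pm\,c_{PP^*}\big]\eta\,d\nu .
\]
\end{enumerate}
In particular, if $\nu$ has a local dimension $d(x)$ a.e., then these formulas hold with $\eta=1/d$.
\end{theorem}

\begin{remark}
A reciprocal dimension need not exist. Consider a Cantor measure on the circle, in which each interval of generation $k-1$ keeps its two end subintervals of relative length $r_k\in\{\frac13,\frac14\}$, with equal masses. It satisfies (R) uniformly, and $\ell_{2^{-k}}=\sum_{i\le k}|\log r_i|+\op{O}(1)$ on its support. The trace theorem thus holds exactly when $\{k;\ r_k=\frac13\}$ has a natural density.
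\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
The function $g(L)=\int\ell_{e^{-L}}\,d\nu$ is non-decreasing, and it is $\op{O}(L)$ by~\eqref{eq:F}. Put
\[
 \delta(L)=1+g(L+3\log L)-g(L-3\log L).
\]

\begin{lemma}\label{lem:Frostman}
Let $A\in\Psi^{-n}(M,E)$. Uniformly for $\|u\|_\infty\le1$, small $t$ and $N\geq 2$, we have
\begin{gather}
 t\,\cN(t;uA_\nu)+\Big|\Tr_t(uA_\nu)-\int\tr[uc_A]\,\ell_t\,d\nu\Big|\lesssim\delta(|\log t|),\label{eq:key}\\
 \|uA_\nu\|_{(N)}\lesssim\|u\|_{L_2(\nu)}\log N+1.\label{eq:KyFan}
\end{gather}
\end{lemma}
\begin{proof}
Let $s\le1/2$. By~\eqref{eq:F} we have $\nu_{k_s+\theta+j}\le\min(s,2^{-\alpha j})$. Hence~\eqref{eq:b} gives $\|S\|_2\lesssim\sqrt s\,|\log s|$.

Put $L=|\log t|$ and take $s=tL^{-2}$, so that $\|S\|_2^2\lesssim t$. In~\eqref{eq:c} there are $\op{O}(L+\theta)$ indices with $\nu_k>tL^2$, and each contributes at most $1/L$. If $L\ge D$, the other indices satisfy $tL^{-3}<\nu_k\le tL^3$. Their number is $\op{O}(1+\ell_{tL^{-3}}-\ell_{tL^3})$. Thus, $\Phi_t(uF)\le\Phi_t(F)\lesssim\delta(L)$. Since $\int|\ell_s-\ell_t|\,d\nu\le\delta(L)$, Lemma~\ref{lem:det} and~\eqref{eq:a} give~\eqref{eq:key}.

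For~\eqref{eq:KyFan} take $s=N^{-2}$. Then $\|uS\|_{(N)}\le\sqrt N\|S\|_2\lesssim1$. By~\eqref{eq:F} we have $X_k\subset\{k<C\log N+2\theta\}$ for some constant $C$. In~\eqref{eq:d} the terms with $k\le C\log N$ contribute $\op{O}(\|u\|_{L_2(\nu)}\log N)$. The others contribute at most $\sum_{k>C\log N}\nu(X_k)\le\int(1+2\theta)\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\nu$ has reciprocal dimension $\eta$. By Lemma~\ref{lem:density} we may assume that $u$ is bounded. As $g(L)/L$ converges, $\delta(L)=\op{o}(L)$. Lemma~\ref{lem:Frostman} and Proposition~\ref{prop:J} then show that $uA_\nu$ is a measurable operator in $\sJ$, with
\begin{equation}\label{eq:uA}
 \bint uA_\nu=\int\tr[uc_A]\,\eta\,d\nu .
\end{equation}
This gives~(1). In particular, $GG^*\in\sJ$. Part~(2) now follows from the properties of $Q(u\nu)P$ recorded in \S\ref{subsec:operators}.

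For~(3), let $K=(PP^*)_\nu=(\gamma P)(\gamma P)^*$. By the polar decomposition of $\gamma P$, the operator $T$ has the same singular values as $T'=K^{1/2}uK^{1/2}$. If $u$ is scalar, let $\sA=L_\infty(\nu)$. Otherwise, let $\sA=L_\infty(\nu,\End(E))$.

If $w\in\sA$ is smooth, then $[w,PP^*]$ has order $\le-n-1$. By~\eqref{eq:factor} we get $\|[w,K]\|_{(N)}=\op{o}(\log N)$. Every $w\in\sA$ is the $L_2(\nu)$-limit of a uniformly bounded sequence of smooth elements of $\sA$. Hence~\eqref{eq:KyFan} extends this estimate to all $w\in\sA$.

We pass to square roots by the argument of Powers--St\o rmer~\cite{PS}. Let $X,Y\ge0$ be compact, and let $e$ be a unit eigenvector of $X-Y$ with eigenvalue $\lambda$. Then $|\scal{(X^2-Y^2)e}{e}|=|\lambda|\scal{(X+Y)e}{e}\ge\lambda^2$. Therefore, $\sum_{j<N}\mu_j(X-Y)^2\le\|X^2-Y^2\|_{(N)}$. Take $Y=K^{1/2}$ and $X=wYw^*$, with $w\in\sA$ unitary. As $\sA$ is spanned by its unitaries, we obtain
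\[
 \sum_{j<N}\mu_j\big([w,K^{1/2}]\big)^2=\op{o}(\log N)\qquad\text{for all }w\in\sA .
\]
Write $u=ab$ in $\sA$, with $b=|u|^{1/2}$ and $a^*a=b^2$. Then
\begin{equation}\label{eq:commute}
 T'-aKb=[K^{1/2},a]\,bK^{1/2}+aK^{1/2}[b,K^{1/2}],\qquad|aKb|=bKb.
\end{equation}
The inequalities of Horn and Cauchy--Schwarz give $\|T'-aKb\|_{(N)}=\op{o}(\log N)$. Hence $\|T\|_{(N)}=\|bKb\|_{(N)}+\op{o}(\log N)$. The positive operator $bKb$ has the same non-zero eigenvalues as $|u|K$, so~\eqref{eq:uA} gives the formula for $|T|$. The formulas for $T_\pm$ follow by linearity.

Conversely, suppose that the limit exists for every $A$. Take $A_0=(1+\Delta_E)^{-n/2}$, so that $c_0=\tr[c_{A_0}]$ is a positive constant. The operator $(A_0)_\nu$ is positive and its limit, say $I$, exists. It therefore lies in $\sJ$, and $\Tr_t((A_0)_\nu)/|\log t|\to I$.

Fix $\epsilon\in(0,1)$. For large $L$, the interval $[L,(1+\epsilon)L]$ contains $\lfloor\epsilon L/(7\log L)\rfloor$ non-overlapping intervals of length $7\log L$. As $g(2L)=\op{O}(L)$, the midpoint $L'$ of one of them satisfies $\delta(L')=\op{O}(\epsilon^{-1}\log L)$. By~\eqref{eq:key} we get $c_0g(L')=IL'+\op{o}(L)$. Since $g(L)\le g(L')\le g((1+\epsilon)L)$ and $\epsilon$ is arbitrary, it follows that $c_0g(L)/L\to I$. In particular, $\delta(L)=\op{o}(L)$.

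Now apply the hypothesis, Proposition~\ref{prop:J} and~\eqref{eq:key} to $fA_0$, with $f\in C^\infty(M)$. We find that $|\log t|^{-1}\int f\ell_t\,d\nu$ converges. Smooth functions are dense in $L_1((1+\Theta)\nu)$, so by~\eqref{eq:F} the convergence extends to all bounded $f$. The limit is at most $\alpha^{-1}\|f\|_{L_1(\nu)}$ in modulus. It is thus of the form $\int f\eta\,d\nu$, which means that $\nu$ has reciprocal dimension $\eta$.
\end{proof}

\subsection{A semiclassical Weyl's law in logarithmic mean}
Let $V$ be a real-valued admissible function, and define $h^n\Delta_g^{n/2}+V\nu$ as a form sum. We denote by $N^-(h^n\Delta_g^{n/2}+V\nu)$ the number of its negative eigenvalues.

\begin{corollary}\label{cor:SC}
If $\nu$ satisfies \textup{(F)} and has reciprocal dimension $\eta$, then
\[
 \lim_{\epsilon\to0^+}\frac1{|\log\epsilon|}\int_\epsilon^1h^nN^-\big(h^n\Delta_g^{n/2}+V\nu\big)\frac{dh}h=(2\pi)^{-n}|\mathbb S^{n-1}|\int_MV_-\,\eta\,d\nu .
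\]
\end{corollary}
\begin{proof}
Let $T=\Delta_g^{-n/4}(V\nu)\Delta_g^{-n/4}$. By the Birman--Schwinger principle~\cite[Proposition~7.1]{Po1}, the number of negative eigenvalues differs from $\cN^-(h^n;T)$ by at most $\dim\ker\Delta_g$. Moreover,
\[
 \int_t^1\cN^-(s;T)\,ds=\Tr_t(T_-)-t\,\cN(t;T_-)+\op{O}(1)=|\log t|\bint T_-+\op{o}(|\log t|).
\]
Substitute $s=h^n$ and $t=\epsilon^n$, and use Theorem~\ref{thm:main}(3).
\end{proof}

\section{Bounded Remainders and Strong Measurability}\label{sec:strong}
In this section, we sharpen Theorem~\ref{thm:main} under condition~(R). This answers Question~A.

\subsection{Statement of the results}
Two operators in $\sL_{1,\infty}$ differ by a sum of commutators if and only if their eigenvalue sums differ by $\op{O}(1)$ (see~\cite[\S5.7]{LSZ} and~\cite[Proposition~2.7]{Po1}). The next theorem therefore determines the value of every trace on our operators.

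\begin{theorem}\label{thm:strong}
Assume that $\nu$ satisfies \textup{(R)}.
\begin{enumerate}
\item If $A\in\Psi^{-n}(M,E)$, then $\|A_\nu\|_{1,\infty}\le C\int(1+\Theta)\,d\nu$, where $C$ depends on $\nu$ only through $\alpha$. Moreover,
\[
 \sum_{j<N}\lambda_j(A_\nu)=\int_M\tr[c_A]\,\ell_{1/N}\,d\nu+\op{O}(1).
\]
\item If $P,Q\in\Psi^{-n/2}(M,E)$ and $u$ is admissible, then $T=Q(u\nu)P$ is in $\sL_{1,\infty}$, and
\[
 \sum_{j<N}\lambda_j(T)=\int_M\tr[u\,c_{PQ}]\,\ell_{1/N}\,d\nu+\op{O}(1).
\]
\item If in addition $Q=P^*$, and $u$ or $\sigma(PP^*)$ is scalar, then $\varphi(|T|)=\varphi(P^*(|u|\nu)P)$ for every continuous trace $\varphi$ on $\sL_{1,\infty}$.
\end{enumerate}
\end{theorem}

A trace is \emph{normalized} if it takes the value $1$ on $\op{diag}(1,\frac12,\frac13,\dots)$. An operator is \emph{strongly measurable} if all positive normalized traces agree on it. Such traces are continuous (see~\cite[\S4]{Po1}).

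Suppose that $\nu$ is Ahlfors $d$-regular, that is, $\nu(B(x,r))\asymp r^d$ for $x\in\op{supp}\nu$ and $r\le1$. Then (R) holds uniformly, and $\ell_{1/N}=d^{-1}\log N+\op{O}(1)$ on $\op{supp}\nu$. Theorem~\ref{thm:strong} thus yields Rozenblum's conjecture in the following form.

\begin{corollary}\label{cor:Ahlfors}
Let $\nu$ be Ahlfors $d$-regular, $0<d\le n$. Let $P,Q\in\Psi^{-n/2}(M,E)$ and $u\in L\log L(\nu,\End(E))$. Then $T=Q(u\nu)P$ satisfies~\eqref{eq:intro-A}. For every normalized trace $\varphi$ on $\sL_{1,\infty}$,
\[
 \varphi(T)=\frac1d\int_M\tr[u\,c_{PQ}]\,d\nu .
\]
Under the assumptions of Theorem~\ref{thm:strong}\textup{(3)}, the operator $|T|$ is strongly measurable, and so are $T_\pm$ if $u=u^*$.
\end{corollary}

\begin{remark}
The compactly supported operators on $\R^n$ considered in~\cite{Ro} are covered, since they can be regarded as acting on a large torus. For Ahlfors regular measures, membership in $\sL_{1,\infty}$ was proved in~\cite{RS} by a different method, following~\cite{So}.
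\end{remark}

\subsection{Proof of Theorem~\ref{thm:strong}}
We shall use the Birman--Koplienko--Solomyak inequality (\cite{BKS}; see~\cite[Lemma~6.9]{Po1}). For $X,Y\ge0$ and $q>0$, it states that
\[
 \|\sqrt X-\sqrt Y\|_{2q,\infty}\le C_q\|X-Y\|_{q,\infty}^{1/2}.
\]
It has the following consequence:
\begin{equation}\label{eq:BKS}
 X-Y\in(\sL_{q,\infty})_0\ \Longrightarrow\ \sqrt X-\sqrt Y\in(\sL_{2q,\infty})_0 .
\end{equation}
Indeed, let $R$ be a selfadjoint finite-rank operator close to $X-Y$ in $\sL_{q,\infty}$. Then $\sqrt{X+R_-}-\sqrt{Y+R_+}$ is small in $\sL_{2q,\infty}$. By the inequality with exponent $q/2$, it differs from $\sqrt X-\sqrt Y$ by an element of $\sL_{q,\infty}\subset(\sL_{2q,\infty})_0$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Lemma~\ref{lem:density} we may assume that $\|u\|_\infty\le1$. Apply Proposition~\ref{prop:decomp} with $s=t$. By~\eqref{eq:R} we have $\nu_{k_t+\theta+j}\le2^{-\alpha j}t$, and so $\|S\|_2^2\lesssim t\,\nu(M)$. If $k'$ is the last index occurring in the sum in~\eqref{eq:c}, then $\nu_{k'-\theta-j}\ge2^{\alpha j}t/D$ for $0\le j\le k'-\theta$. That sum is therefore $\op{O}(1+\theta)$. Lemma~\ref{lem:det} gives, for all $t>0$,
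\[
 t\,\cN(t;uA_\nu)+t\,\cN_{\rm ev}(t;uA_\nu)+\Big|\Tr_t(uA_\nu)-\int\tr[uc_A]\,\ell_t\,d\nu\Big|\le C\int(1+\Theta)\,d\nu .
\]
This proves the quasi-norm bound. Let $C_1\ge1$ exceed the right-hand side, and take $t=C_1/N$. By~\eqref{eq:convert} and~\eqref{eq:R} we obtain
\[
 \sum_{j<N}\lambda_j(uA_\nu)=\int\tr[uc_A]\,\ell_{1/N}\,d\nu+\op{O}(1).
\]
In view of \S\ref{subsec:operators}, this gives~(1) and~(2).

For~(3) we keep the notation $K$, $\sA$, $T'$, $a$, $b$ of the proof of Theorem~\ref{thm:main}. Let $(w_i)$ be a bounded sequence in $\sA$ that tends to $0$ in $L_2(\nu)$. We claim that $\|w_iK\|_{1,\infty}\to0$.

Fix $\rho\ge1$ and set $W_i(x)=1+\rho\|w_i(x)\|^2$. The operator $W_i^{1/2}KW_i^{1/2}$ is unitarily equivalent to $(PP^*)_{W_i\nu}$. By part~(1), \eqref{eq:tilde}, \eqref{eq:max} and dominated convergence,
\[
 \limsup_i\|K^{1/2}W_iK^{1/2}\|_{1,\infty}\le C\limsup_i\int(1+\Theta+\log W_i^*)W_i\,d\nu\le C',
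\]
where $C'$ does not depend on $\rho$. We have $w_i^*w_i\le\rho^{-1}W_i$, and $\rho$ is arbitrary. Hence $\|w_iK^{1/2}\|_{2,\infty}\to0$, and the claim follows.

By~\eqref{eq:factor}, $[w,K]\in(\sL_{1,\infty})_0$ for smooth $w\in\sA$. The claim extends this to all $w\in\sA$. Applying~\eqref{eq:BKS} to $wKw^*$ and $K$ with $w$ unitary, we find that $[w,K^{1/2}]\in(\sL_{2,\infty})_0$ for all $w\in\sA$. Then~\eqref{eq:commute} gives $T'-aKb\in(\sL_{1,\infty})_0$. Hence $|T'|^2-(bKb)^2\in(\sL_{1/2,\infty})_0$, and so $|T'|-bKb\in(\sL_{1,\infty})_0$ by~\eqref{eq:BKS}.

Identify $L_2(\nu,E)$ with $L_2(M,E)$ by any unitary. A continuous trace vanishes on $(\sL_{1,\infty})_0$ and depends only on the non-zero eigenvalues. Therefore, $\varphi(|T|)=\varphi(|T'|)=\varphi(bKb)=\varphi(P^*(|u|\nu)P)$.
\end{proof}

\section{Weyl's Laws for Self-Similar Measures}\label{sec:Weyl}
In this section, we answer Question~C for strongly separated self-similar measures.

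\subsection{The lattice dichotomy}
Let $S_ix=r_iO_ix+b_i$, $1\le i\le I$, be similarities of $\R^n$, where $I\ge2$, $0<r_i<1$ and $O_i$ is orthogonal. Let $X$ be their attractor, and assume that the sets $S_i(X)$ are pairwise disjoint. Given weights $p_i>0$ with sum $1$, let $\nu$ be the probability measure such that $\nu=\sum p_i(S_i)_*\nu$. We embed an open ball $\Omega\supset X$ isometrically in a large flat torus $M$, and we take $E$ to be trivial.

Fix $m>0$ such that
\[
 \vartheta_i:=p_ir_i^{m-n}<1\qquad\text{for all }i.
\]
This is automatic if $m\ge n$. Define $q>0$ by $\sum\vartheta_i^q=1$, and let $\kappa$ be the self-similar measure with weights $\vartheta_i^q$. We are in the \emph{lattice case} if the numbers $a_i=-\log\vartheta_i$ generate a discrete subgroup of $\R$.

A symbol is \emph{invariant} if $\sigma(x,O_i\xi)=\sigma(x,\xi)$ for all $x\in X$ and all $i$. The symbols $u(x)|\xi|^{-m}$ are always invariant. If the $S_i$ are homotheties, then every symbol is invariant.

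\begin{theorem}\label{thm:Weyl}
For every $P\in\Psi^{-m}(M,E)$ the operator $P_\nu$ is in $\sL_{q,\infty}$. Furthermore, $\lambda_j((\Delta^{-m/2})_\nu)\asymp j^{-1/q}$.
\begin{enumerate}
\item In the non-lattice case, if $\sigma(P)$ is invariant, then
\begin{align*}
 \lim_{j\to\infty}j^{\frac1q}\mu_j(P_\nu)&=\Big[\int_X\sC\big(\sigma(P)(x,\cdot)\big)\,d\kappa(x)\Big]^{\frac1q},\\
 \lim_{j\to\infty}j^{\frac1q}\lambda_j^\pm(P_\nu)&=\Big[\int_X\sC^\pm\big(\sigma(P)(x,\cdot)\big)\,d\kappa(x)\Big]^{\frac1q}\qquad\text{if }P=P^*.
\end{align*}
The functionals $\sC$ and $\sC^\pm$ are given by~\eqref{eq:C} below.
\item In the lattice case, the sequence $j^{1/q}\lambda_j((\Delta^{-m/2})_\nu)$ has no limit.
\end{enumerate}
\end{theorem}

\begin{remark}
We have no closed formula for $\sC$ and $\sC^\pm$ in general. Suppose, however, that $m=n$. Then $q=1$ and $\kappa=\nu$. The measure $\nu$ satisfies (F), and by the law of large numbers its local dimension is $d=\sum p_i\log p_i/\sum p_i\log r_i$ a.e. For selfadjoint $P$ as in part~(1), Theorem~\ref{thm:main} gives
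\[
 \lim_{j\to\infty} j\lambda_j^+(P_\nu)-\lim_{j\to\infty} j\lambda_j^-(P_\nu)=\frac1d\int_X\tr[c_P]\,d\nu .
\]
\end{remark}

\begin{remark}
Let $\nu$ be the middle-third Cantor measure and $T=(\Delta^{-1/2})_\nu$. Theorem~\ref{thm:strong} gives
\[
 \sum_{j<N}\lambda_j(T)=\frac{\log3}{\pi\log2}\log N+\op{O}(1),
\]
whereas $j\lambda_j(T)$ has no limit. Thus, Question~A could not have been settled by means of a Weyl's law.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:Weyl}}
The use of a renewal equation follows~\cite{KL,SV}. For part~(2) we adapt an idea of Vladimirov--Sheipak~\cite{VS}: the summability of logarithms of eigenvalue ratios forces too good an approximation by step functions. Their oscillation arguments are one-dimensional, and we replace them by Lemma~\ref{lem:ratio}.

For a word $w$ in the letters $1,\dots,I$, we write $S_w$, $r_w$, $p_w$, $\vartheta_w$ for the corresponding compositions and products. Set $X_w=S_w(X)$ and $1_w=1_{X_w}$. If $X_w$ is the smallest such set containing $x$ and $y$, then $|x-y|\asymp r_w$. Let $|w|=k$ and $x\in X_w$. It follows that $\int_{X_w}e_m(x,y)\,d\nu(y)$ is $\op{O}(\max\vartheta_i^k)$ if $m<n$, and is $\op{O}((k+1)\max p_i^k)$ if $m\ge n$. By Schur's test, Lemma~\ref{lem:restrict} applies. For the same reason, each $P_\nu$ is a norm limit of operators with bounded kernels, and so it is compact.

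Call an operator \emph{negligible} if it is of the form $R_\nu$ with $R$ smoothing. By~\eqref{eq:factor} its singular values decay rapidly. The sets $X_w$, $|w|=k$, are compact and disjoint. Therefore, a kernel is negligible as soon as it extends smoothly near each $X_w\times X_{w'}$.

Let $\sigma(\xi)$ be an invariant symbol, homogeneous of degree $-m$ and independent of $x$. Put $K^\sigma=\sigma(D)_\nu$, where the multiplier is given any selfadjoint value at $\xi=0$. On $\Omega\times\Omega$ its kernel is $f(x-y)$ plus a smooth function. Here $f$ is the inverse Fourier transform on $\R^n$ of $\sigma$, cut off near the origin. By homogeneity and invariance, $f(r_iO_iz)-r_i^{m-n}f(z)$ is smooth. In terms of the isometries $U_w\phi=p_w^{-1/2}1_w\cdot(\phi\circ S_w^{-1})$, it follows that
\begin{equation}\label{eq:scaling}
 1_wK^\sigma1_w-\vartheta_wU_wK^\sigma U_w^*\quad\text{is negligible.}
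\end{equation}
Hence $K^\sigma-\hat K^\sigma$ is negligible, where
\[
 \hat K^\sigma:=\sum_i\vartheta_iU_iK^\sigma U_i^*\simeq\bigoplus_i\vartheta_iK^\sigma .
\]
We simply write $K$ and $\hat K$ when $\sigma(D)$ is the invertible operator $A_0=\Delta^{-m/2}+\Pi_0$, where $\Pi_0$ is the orthogonal projection onto the constants.

\begin{lemma}\label{lem:ratio}
The operator $K$ is positive and injective, and $\sum_j|\log\lambda_j(\hat K)-\log\lambda_j(K)|<\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:restrict}, $\scal{K\phi}{\phi}\asymp\|\phi\nu\|_{-m/2}^2$, where $\|\cdot\|_{-m/2}$ is the Sobolev norm. This gives the first assertion. The maps $S_i$ act boundedly on the elements of $W_2^{-m/2}$ that are supported in $X$. Hence
\[
 \scal{\hat K\phi}{\phi}\gtrsim\sum_i\|1_i\phi\nu\|_{-m/2}^2\gtrsim\scal{K\phi}{\phi}.
\]
Write $\hat K-K=R_\nu$ with $R$ smoothing, and $\gamma A_0^{1/2}=K^{1/2}U$ with $UU^*=1$. Then $\hat K=K^{1/2}YK^{1/2}$, where $Y-1=UA_0^{-1/2}RA_0^{-1/2}U^*$ is trace-class. As $K^{1/2}$ has dense range, the inequality above shows that $Y\ge c$ for some $c>0$.

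We finish with a device from~\cite{LM}. Let $Y'=\max(Y,1)$ and $K'=K^{1/2}Y'K^{1/2}$. Then $K'\ge K$ and $K'\ge\hat K$. Both $Y'$ and $Y^{-1}Y'$ are positive trace-class perturbations of the identity. Apply Horn's product inequality to the two factorizations
\[
 K^{1/2}\cdot Y'^{1/2}=K^{1/2}Y^{1/2}\cdot(Y^{-1}Y')^{1/2}.
\]
This gives
\[
 \sum_j\log\frac{\lambda_j(K')}{\lambda_j(K)}\le\log\det Y',\qquad\sum_j\log\frac{\lambda_j(K')}{\lambda_j(\hat K)}\le\log\det(Y^{-1}Y').
\]
All the terms are non-negative, so the lemma follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
Let $\fn(\tau)$ stand for $\cN(e^{-\tau};K^\sigma)$ or, when $\sigma$ is Hermitian, for $\cN^\pm(e^{-\tau};K^\sigma)$. The corresponding function for $\hat K^\sigma$ is $\hat\fn(\tau)=\sum_i\fn(\tau-a_i)$. Set $\zeta=\fn-\hat\fn$. These functions vanish near $-\infty$, and we have the renewal equation
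\begin{equation}\label{eq:renewal}
 e^{-q\tau}\fn(\tau)=\sum_i\vartheta_i^q\,e^{-q(\tau-a_i)}\fn(\tau-a_i)+e^{-q\tau}\zeta(\tau).
\end{equation}
We denote by $\fn_\delta$ and $\zeta_\delta$ the averages of $\fn$ and $\zeta$ over $[\tau,\tau+\delta]$. They also satisfy~\eqref{eq:renewal}. Put $\bar a=\sum\vartheta_i^qa_i$.

\emph{Step 1: order of growth.} For the operator $K$, Lemma~\ref{lem:ratio} gives $\beta:=\int|\zeta|\,d\tau<\infty$. Thus, $|\zeta_1|\le\beta$. As $I\ge2$, we get
\[
 \fn_1(\tau)+\beta\le\sum_i\big(\fn_1(\tau-a_i)+\beta\big),\qquad\fn_1(\tau)-\beta\ge\sum_i\big(\fn_1(\tau-a_i)-\beta\big).
\]
Since $K$ has infinite rank, $\fn_1\to\infty$. So there is an interval of length $\max a_i$ on which $ce^{q\tau}\le\fn_1-\beta$ and $\fn_1+\beta\le Ce^{q\tau}$, with $c>0$. The inequalities above propagate these bounds to the right. Hence $\lambda_j(K)\asymp j^{-1/q}$. The operator $K-(\Delta^{-m/2})_\nu$ has finite rank, and $GG^*\lesssim K$. Together with~\eqref{eq:factor}, this gives the first two assertions of the theorem. It also shows that $P_\nu\in(\sL_{q,\infty})_0$ if $P$ has order $<-m$.

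\emph{Step 2: the lattice case.} We still work with $K$. Let $a\Z$, $a>0$, be the group generated by the $a_i$. Suppose that the limit in~(2) exists. Then $e^{-q\tau}\fn(\tau)\to C_0$, and $C_0>0$ by Step~1. Sum~\eqref{eq:renewal} over the points $\tau+ka$, $k\le l$. The sum telescopes, and letting $l\to\infty$ gives
\[
 \frac{\bar a}aC_0e^{q\tau}=\sum_{k\in\Z}e^{-qka}\zeta(\tau+ka),\qquad0\le\tau<a .
\]
By Step~1, the partial sum over $k\le l$ is a step function on $[0,a)$ with $J=\op{O}(e^{qla})$ steps. The remainder has $L_1$-norm at most $e^{-qla}\int_{la}^\infty|\zeta|=\op{o}(e^{-qla})$.

On the other hand, the derivative of the left-hand side is bounded below by some $c>0$. On an interval of length $h$, this function is at $L_1$-distance at least $ch^2/4$ from the constants. By the Cauchy--Schwarz inequality, its distance to any step function with $J$ steps is at least $ca^2/(4J)\gtrsim e^{-qla}$. This contradiction proves~(2).

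\emph{Step 3: the non-lattice case, for symbols independent of $x$.} Let $t=e^{-\tau}\leq 1$. As $K^\sigma-\hat K^\sigma$ is negligible, $\cN(t^2;K^\sigma-\hat K^\sigma)=\op{O}(t^{-q/2})$. Ky Fan's inequality and the bound $t+t^2\le te^t$ then give
\[
 \fn(\tau-t)\le\hat\fn(\tau)+Ce^{q\tau/2},\qquad\hat\fn(\tau-t)\le\fn(\tau)+Ce^{q\tau/2}.
\]
For $\tau\in[k,k+1]$, $k\geq 0$, it follows that
\[
 |\zeta(\tau)|\le(\fn+\hat\fn)(\tau)-(\fn+\hat\fn)(\tau-e^{-k})+Ce^{q\tau/2}.
\]
By Step~1, $\fn+\hat\fn=\op{O}(e^{q\tau})$. Integrating, we get $\int_k^{k+1}|\zeta|\lesssim e^{(q-1)k}+e^{qk/2}$. Thus, $e^{-q\tau}\zeta_\delta(\tau)$ is continuous, vanishes near $-\infty$ and decays exponentially. In particular, it is directly Riemann integrable.

The probability distribution that gives mass $\vartheta_i^q$ to $a_i$ is non-arithmetic and has mean $\bar a$. The key renewal theorem~\cite[\S XI.1]{Fel} therefore gives $e^{-q\tau}\fn_\delta(\tau)\to\bar a^{-1}\int e^{-q\tau}\zeta_\delta\,d\tau$. We have $\fn_\delta(\tau-\delta)\le\fn(\tau)\le\fn_\delta(\tau)$. Letting $\delta\to0$, we obtain
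\begin{equation}\label{eq:C}
 \lim_{\tau\to\infty}e^{-q\tau}\fn(\tau)=\frac1{\bar a}\int_\R e^{-q\tau}\zeta(\tau)\,d\tau .
\end{equation}
We denote this number by $\sC(\sigma)$ or $\sC^\pm(\sigma)$, according to the choice of $\fn$.

\emph{Step 4: freezing the coefficients.} Let $\fd(T)=\limsup_{t\to0}t^q\cN(t;T)$. We use the perturbation theorem of Birman--Solomyak (\cite[\S4]{BS}; see~\cite[Propositions~5.6 and~5.9]{Po1}). Suppose that $\fd(T-T_k)\to0$ and that $c_k=\lim_{t\to0}t^q\cN(t;T_k)$ exists for each $k$. The theorem states that $\lim_{t\to0}t^q\cN(t;T)$ then exists and is equal to $\lim c_k$. The same holds for $\cN^\pm$ when the operators are selfadjoint. Combined with~\eqref{eq:factor}, this shows in particular that $\sC(\sigma(P)(x,\cdot))$ and, for selfadjoint $P$, $\sC^\pm(\sigma(P)(x,\cdot))$ are continuous functions of $x\in X$.

For each word $w$ of length $k$ choose $x_w\in X_w$, and put
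\[
 \sigma_w=\sigma(P)(x_w,\cdot),\qquad T_k=\sum_{|w|=k}1_wK^{\sigma_w}1_w .
\]
By~\eqref{eq:scaling} and Step~3, $t^q\cN(t;T_k)\to\sum_w\vartheta_w^q\sC(\sigma_w)$, and likewise for $\cN^\pm$. Since $\kappa(X_w)=\vartheta_w^q$, these limits are Riemann sums for the integrals in~(1). It remains to prove that $\fd(P_\nu-T_k)\to0$.

The off-diagonal blocks $1_wP_\nu1_{w'}$ are negligible. For the diagonal blocks, apply Taylor's formula to $\sigma(P)(x,\xi)-\sigma_w(\xi)$ on $\Omega$, and multiply by a fixed cut-off function that is equal to $1$ near $X$. We obtain a family $(P_{w,l})$, bounded in $\Psi^{-m}(M,E)$ uniformly in $w$ and $k$, such that
\[
 1_w(P_\nu-K^{\sigma_w})1_w=\sum_{l=1}^n(x-x_w)_l\,1_w(P_{w,l})_\nu1_w\quad\bmod(\sL_{q,\infty})_0 .
\]
We may write $(P_{w,l})_\nu=K^{1/2}Z_{w,l}K^{1/2}$ with $\|Z_{w,l}\|\lesssim1$. By~\eqref{eq:scaling}, $\fd(1_wK1_w)=\vartheta_w^q\fd(K)$. Moreover, $|x-x_w|\lesssim r_w$ on $X_w$. Hence the value of $\fd$ on this block is $\op{O}(r_w^q\vartheta_w^q)$. The blocks act on orthogonal subspaces, and so
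\[
 \fd(P_\nu-T_k)\lesssim\sum_{|w|=k}r_w^q\vartheta_w^q\le(\max r_i)^{kq}\longrightarrow0 .
\]
This proves~(1).
\end{proof}

\end{document}
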